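\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{The sharp query complexity of sampling from\\ non-log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be the number of value and gradient queries needed to sample, within total variation distance $\eps$, from a density proportional to $e^{-f}$ on $\R^d$, when $\nabla f$ is $L$-Lipschitz and the second moment is at most $M$. He and Zhang (COLT'25) proved that $Q=(\frac{LM}{d\eps})^{\Theta(d)}$ and conjectured that the constant in the exponent is $\frac12$.

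We prove the conjecture, and we also determine the base of the exponential and the factor in front of it. Put $\kappa=\frac{LM-d}{d\eps}$. For every $\eta>0$, whenever $d\ge3$, $LM\ge d+1$, $\eps\le\frac12$ and $\kappa$ exceeds a constant depending on $\eta$, the complexity lies between the two values
\[
  \eps\left(\frac{(1\pm\eta)\,\kappa}{2\log\kappa}\right)^{d/2}
\]
up to factors depending only on $\eta$. This gives the exact order of $Q$ in each fixed dimension $d\ge3$, and the sharp base in high dimension. In dimensions one and two, the dependence on $1/\eps$ is at most polylogarithmic.

Finally, for all $LM\ge d$ we show that $Q=(1+\kappa)^{\Theta(d)}$ up to a factor $O(1/\eps)$. At constant accuracy, polynomially many queries therefore suffice if and only if $LM\le d+O(\log d)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A sampler for a distribution $\mu$ on $\R^d$ with density $p\propto e^{-f}$ usually learns about its target by evaluating $f$ and $\nabla f$ at points of its choice. Polynomially many evaluations suffice when $\mu$ is smooth and has good isoperimetry (see, e.g., \cite{VW19,CCSW22}). Multimodal targets often lack the second property, and a standard model for them keeps only the next two conditions.

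\begin{assumption}\label{as:moment}
The second moment satisfies $\E_{X\sim\mu}\|X\|^2\le M$.
\end{assumption}

\begin{assumption}\label{as:smooth}
The potential $f$ is $L$-smooth, that is, it is differentiable and $\nabla f$ is $L$-Lipschitz.
\end{assumption}

Let $\mathcal D_{L,M}$ be the class of such distributions. A query at $x$ returns $f(x)$ and $\nabla f(x)$, and the normalizing constant of $e^{-f}$ is unknown. We write $Q=Q(d,L,M,\eps)$ for the least worst-case number of queries of a randomized algorithm whose output is within total variation distance $\eps$ of every target in $\mathcal D_{L,M}$.

Ge, Lee and Risteski \cite{GLR18} showed that $e^{\Omega(d)}$ queries can be necessary. The best bounds we know in terms of all four parameters are due to He and Zhang \cite{HZ25}. With $K=\frac{LM}{d\eps}$, they prove the lower bound
\[
  \frac{\eps(d-2)^{3/2}}{8}\left(\frac{9}{256}\cdot\frac{K}{\log K}\right)^{\frac{d-1}{2}}
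\]
for $d\ge5$ and $\eps<\frac1{200}$, on instances with smoothness $O(L)$ and second moment $O(M)$. For $d\ge3$ and $\nabla f(0)=0$, they give an algorithm with $K^{O(d)}\cdot\mathrm{poly}(\eps^{-1},d,L,M)$ queries. Their first open problem asks for the best $c$ in a bound of the form $(\alpha K)^{cd}$ with $\alpha$ universal, and they conjecture $c=\frac12$.

Related work concerns other classes of targets. Much smaller bounds hold if smoothness persists along the Ornstein--Uhlenbeck process \cite{HZD24,HLSZ25}. Holzm\"uller and Bach \cite{HB25} study optimal rates for smooth potentials on a cube, where they combine function approximation with rejection sampling. Recent lower bounds cover Gevrey potentials on a torus \cite{OSH26}, and strongly log-concave and log-Sobolev targets \cite{ZS26}.

In this work we close the gap for $\mathcal D_{L,M}$.

\subsection{Main results}

The class $\mathcal D_{L,M}$ is empty if $LM<d$, and it consists of a single Gaussian if $LM=d$ (Lemma~\ref{lem:moment}). The right parameter measures the excess over this value:
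\[
  \kappa:=\frac{LM-d}{d\,\eps}.
\]
Throughout the paper $LM\ge d$ and $0<\eps\le\frac12$.

\paragraph{The lower bound}
Our first theorem holds in every dimension and loses no constant factor in $L$ or $M$.

\begin{theorem}\label{thm:lb}
For every $\eta\in(0,\frac12]$ there is $\kappa_\eta$ such that, for all $d\ge1$ and $\kappa\ge\kappa_\eta$,
\[
  Q\ \ge\ \frac{\eta}{100}\,\eps\left(\frac{(1-\eta)\,\kappa}{2\log\kappa}\right)^{d/2}-1 .
\]
\end{theorem}

The proof also applies to the expected number of queries, and to any oracle whose answer at $x$ depends only on $f$ in an arbitrarily small neighborhood of $x$.

\paragraph{The upper bound}
Our main contribution is an algorithm that matches Theorem~\ref{thm:lb}. It needs no stationary point of $f$.

\begin{theorem}\label{thm:ub}
For every $\eta\in(0,\frac12]$ there are $\kappa_\eta$ and $C_\eta$ such that, for all $d\ge3$, $LM\ge d+1$ and $\kappa\ge\kappa_\eta$,
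\[
  Q\ \le\ C_\eta\,\eps\left(\frac{(1+\eta)\,\kappa}{2\log\kappa}\right)^{d/2}.
\]
For $d\in\{1,2\}$ and all $LM\ge d$, we have $Q=O\big((LM)^{d/2}\log^d(2/\eps)\big)$.
\end{theorem}

Increasing $M$ by a universal factor ensures the conditions on $LM$ and $\kappa$. Hence $Q\le(\alpha K)^{d/2}$ for all $d\ge3$ and $LM\ge d$, as conjectured in \cite{HZ25}. The two theorems say considerably more.

\begin{corollary}\label{cor:sharp}
Suppose that $d\ge3$ and $LM\ge d+1$.
\begin{enumerate}
\item For fixed $d$ and all $\kappa$ above a universal constant, $Q=\Theta_d\big(\eps\,(\kappa/\log\kappa)^{d/2}\big)$.
\item If $d\to\infty$ and $\kappa\to\infty$, at any relative speed, then $(Q/\eps)^{2/d}=(1+o(1))\,\dfrac{\kappa}{2\log\kappa}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\eps\ge1/(d\kappa)$. So for large $\kappa$ the first term in Theorem~\ref{thm:lb} is at least $2$, and $Q$ is at least half of it. Take $\eta=\frac12$ for the first claim, and let $\eta$ be arbitrarily small for the second.
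\end{proof}

Thus the factor $\eps$ and the logarithm, which both occur in the lower bound of \cite{HZ25}, belong to the true answer. For fixed $d\ge3$ and $LM\ge d+1$, the complexity grows like $\eps^{1-d/2}/\log^{d/2}(1/\eps)$ as $\eps\to0$. In particular, $\mathcal D_{L,M}$ admits samplers with $\mathrm{polylog}(1/\eps)$ queries exactly when $d\le2$.

\paragraph{The whole range of parameters}
When $\kappa$ is bounded or tends to zero, we obtain the order of the exponent.

\begin{theorem}\label{thm:all}
There is a universal $c>0$ such that, for all $d\ge1$ and all $LM\ge d$,
\[
  \frac{\eps}{200}\,(1+\kappa)^{cd}-1\ \le\ Q\ \le\ \frac6\eps\,(1+\kappa)^{2d}.
\]
The upper bound uses only values of $f$, at points chosen non-adaptively.
\end{theorem}

For constant $\eps$, it follows that $Q=\mathrm{poly}(d)$ if and only if $LM\le d+O(\log d)$, and that $Q=e^{o(d)}$ if and only if $LM=(1+o(1))d$.

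\subsection{Technical overview}

We take $L=1$ here. After the second moment $d$ of a standard Gaussian has been paid for, the remaining budget allows mass $\eps$ to sit at distance $R\approx\sqrt{\kappa d}$ from the origin.

\subsubsection{The lower bound}

We hide a well at an unknown place, as in \cite{GLR18}, and we put it on a plateau, which is the idea of \cite{HZ25}. The plateau fills the ball of radius $R$ and has mass slightly below $\eps$. A well of mass $\eps$ on this plateau has depth $h\approx\frac d2\log\kappa$. We use the narrowest smooth well of this depth. Its profile has curvature $+1$ and then $-1$, and its radius is $r=2\sqrt h$. An accurate sampler has to find the well with probability of order $\eps$, which costs about
\[
  \eps\,(R/r)^d\approx\eps\left(\frac{\kappa}{2\log\kappa}\right)^{d/2}
\]
queries. The sharp form comes from this profile, from exact accounting of the second moment, and from letting the center range over a full-dimensional region.

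\subsubsection{The upper bound}

The algorithm has three ingredients.

First, we locate a point $x$ by its gradient step $x^-=x-\nabla f(x)$. The second moment of $x^-$ is at most $M-d$, which is the origin of the parameter $\kappa$.

Second, we consider cells $\{x:\|x^--y\|\le r\}$. A constant number of gradient steps gives a Gaussian envelope for $e^{-f}$ on a cell. Taken over all cells, these envelopes overestimate the mass by about $e^{r^2/4}$. The constant $\frac14$ matches the relation $h=r^2/4$ in the lower bound, and it lets us afford $r^2\approx2d\log\kappa$. Minimizing a quadratically regularized potential in order to set up rejection sampling is familiar from the proximal sampler \cite{LST21,CCSW22}. There the regularized potential is strongly convex. We work at the critical regularization, where it need not be, and we cannot afford to find its minimizer.

Third, we avoid visiting all $(R/r)^d$ cells. A cell at distance $s$ has mass $O(M/s^2)$, so we select it with probability of about $M/s^2$ and reweight. For $d\ge3$ the outermost cells dominate the count, and this yields the factor $\eps$. Reweighting creates a bias. We remove it with a variant of iterated sampling importance resampling \cite{ADH10,ALV18}, in which the unknown weights are replaced by rejection trials. Enlarging the region geometrically between steps avoids an extra factor $\log(1/\eps)$.

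\section{Preliminaries}

\paragraph{Notation}
Logarithms are natural unless a base is shown. We write $\B_s(y)$ for the closed ball of radius $s$ around $y$, $\B_s=\B_s(0)$, and $V_s$ for its volume. The standard Gaussian density is $\gamma$, and $Z=\int e^{-f}$. The letter $C$ denotes universal constants. In the proofs of Theorems~\ref{thm:lb} and~\ref{thm:ub}, ``for large $\kappa$'' refers to a threshold that depends on $\eta$ only.

\paragraph{Normalization}
Replacing $f$ by $f(\cdot/\sqrt L)$ turns $(L,M)$ into $(1,LM)$. From now on $L=1$, and
\[
  \Delta:=M-d=\eps\kappa d .
\]
We assume $\Delta>0$, since otherwise $Q=0$ and all our claims are trivial. We use the volume bounds
\begin{equation}\label{eq:vol}
  (4s^2/d)^{d/2}\le V_s\le(2\pi e s^2/d)^{d/2},
\end{equation}
proved in Appendix~\ref{sec:aux}. We also use the following consequence of $\|x-y\|^2\le2\|x-w\|^2+2\|w-y\|^2$:
\begin{equation}\label{eq:shift}
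  \tfrac12\|x-w\|^2\ge\tfrac\tau2\|x-y\|^2-\tau s^2
  \qquad\text{if }\|w-y\|\le s\text{ and }0<\tau\le\tfrac12 .
\end{equation}

\paragraph{Gradient steps}
For a $1$-smooth $f$, define
\[
  x^\pm=x\pm\nabla f(x),\qquad f^\pm(x)=f(x)\pm\tfrac12\|\nabla f(x)\|^2 .
\]
One query at $x$ reveals all four quantities. Note that
\begin{equation}\label{eq:split}
  f(x)=f^-(x)+\tfrac12\|x-x^-\|^2 .
\end{equation}
Part (b) of the next lemma is a form of the known interpolation inequality for smooth functions (see \cite{THG17}).

\begin{lemma}\label{lem:two}
For all $x,z,u\in\R^d$:
\begin{enumerate}
\item[(a)] $f^+(z)-\frac12\|u-z^+\|^2\le f(u)\le f^-(x)+\frac12\|u-x^-\|^2$;
\item[(b)] $f^-(x)\ge f^+(z)-\frac14\|z^+-x^-\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), complete the square in the quadratic lower bound for $f$ at $z$ and in the quadratic upper bound at $x$. For (b), take $u=\frac12(z^++x^-)$ in (a).
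\end{proof}

The next lemma follows from two standard integrations by parts, given in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:moment}
If $\mu\in\mathcal D_{1,M}$ and $X\sim\mu$, then $\E\|X^-\|^2\le M-d$.
\end{lemma}

\section{The lower bound}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}. We may assume $\eps\ge\kappa^{-d/2}$, since otherwise the claimed bound is negative. Put $\theta=\eta/50\le\frac1{100}$, define $\lambda$ by $\frac{\lambda}{1+\lambda}=(1+4\theta)\eps$, and set
\[
  h=(1+\theta)\frac d2\log\kappa,\qquad H=h+\log\frac1\lambda,\qquad
  r=2\sqrt h,\qquad R^2=\frac{\kappa d}{1+7\theta},\qquad\rho=R-r .
\]
Then $\eps\le\lambda\le3\eps$. For large $\kappa$ we also have
\begin{equation}\label{eq:scales}
  0<H\le2h,\qquad r\le\theta R,\qquad 2\sqrt H+r<\rho/2,\qquad R^2\ge2d .
\end{equation}

\subsection{The base instance}

For $a>0$, define the well profile
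\[
  w_a(x)=\begin{cases}
    a-\frac12\|x\|^2, & \|x\|\le\sqrt a,\\[2pt]
    \frac12\big(2\sqrt a-\|x\|\big)_+^2, & \|x\|>\sqrt a .
  \end{cases}
\]
This function is $C^1$, nonnegative, and supported in $\B_{2\sqrt a}$. Away from two spheres, its radial second derivative is $0$ or $\pm1$, and its radial first derivative has absolute value at most $\|x\|$. So its Hessian has eigenvalues in $[-1,1]$, and $w_a$ is $1$-smooth. Moreover, $w_a(x)\ge a-\frac12\|x\|^2$ everywhere, and $w_a\le a/2$ outside $\B_{\sqrt a}$.

The base potential is
\[
  f_0(x)=\tfrac d2\log(2\pi)+H-w_H(x)+\tfrac12(\|x\|-R)_+^2 .
\]
Write $g_0=e^{-f_0}$, and let $\mu_0$ be its normalization. We have $g_0=\gamma$ on $\B_{\sqrt H}$. We also have $g_0\ge\gamma$ everywhere: inside $\B_R$ this is the lower bound on $w_H$, and outside it follows from $R^2\ge2H$. The next lemma shows that the added mass is negligible.

\begin{lemma}\label{lem:base}
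For large $\kappa$, $\displaystyle\int\Big(1+\frac{\|x\|^2}{R^2}\Big)(g_0-\gamma)\dd x\le\theta\eps$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:shift} with $y=0$, $\tau=d/R^2$, and $w$ the projection of $x$ onto $\B_R$. This gives $\frac12(\|x\|-R)_+^2\ge\frac{d\|x\|^2}{2R^2}-d$, and so
\[
  g_0(x)-\gamma(x)\le(2\pi)^{-d/2}\Big(e^{-H/2}\,\one[\|x\|\le2\sqrt H]+e^{-H+d-d\|x\|^2/(2R^2)}\Big).
\]
By \eqref{eq:vol}, the integral in the lemma is at most
\[
  2e^{-H/2}(4eH/d)^{d/2}+2e^{-H+d}(R^2/d)^{d/2}.
\]
We have $e^{-H}\le3\eps\kappa^{-(1+\theta)d/2}$. Together with $\kappa^{-d/2}\le\eps$, this gives $e^{-H/2}\le2\eps\kappa^{-\theta d/4}$. Also $4eH/d\le11\log\kappa$ and $R^2/d\le\kappa$. The last display is therefore at most
\[
  4\eps\big(11\kappa^{-\theta/2}\log\kappa\big)^{d/2}+6\eps\big(e^2\kappa^{-\theta}\big)^{d/2}.
\]
Both bases tend to zero as $\kappa\to\infty$, so this is at most $\theta\eps$ for large $\kappa$, uniformly in $d\ge1$.
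\end{proof}

\subsection{The perturbed instances}

Let $\mathcal V=\{v:\rho/2\le\|v\|\le\rho\}$. For $v\in\mathcal V$, put
\[
  f_v(x)=f_0(x)-w_h(x-v),\qquad g_v=e^{-f_v},
\]
and let $\mu_v$ be the normalization of $g_v$. Then $f_v=f_0$ outside $\B_r(v)$. By \eqref{eq:scales}, this ball lies in the region $2\sqrt H<\|x\|\le R$, on which $f_0$ is constant.

\begin{lemma}\label{lem:perturbed}
For large $\kappa$, the distribution $\mu_0$ and all the $\mu_v$ belong to $\mathcal D_{1,M}$, and
\[
  \mu_v(\B_r(v))\ge(1+\theta)\eps .
\]
\end{lemma}

\begin{proof}
The functions $w_H$, $w_h(\cdot-v)$ and $\frac12(\|\cdot\|-R)_+^2$ are $1$-smooth, and their supports have disjoint interiors. Hence $f_0$ and $f_v$ are $1$-smooth.

Let $\lambda'=\int_{\B_r(v)}g_v$. On $\B_r(v)$ we have $g_v(x)\ge\lambda\gamma(x-v)$, with equality on $\B_{\sqrt h}(v)$. On the rest of $\B_r(v)$ we have $g_v\le(2\pi)^{-d/2}\lambda e^{-h/2}$. Markov's inequality and \eqref{eq:vol} give
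\[
  1-\frac d{r^2}\le\frac{\lambda'}{\lambda}\le1+e^{-h/2}(4eh/d)^{d/2}\le1+\big(6\kappa^{-1/2}\log\kappa\big)^{d/2}.
\]
So $|\lambda'/\lambda-1|\le\theta$ for large $\kappa$. By Lemma~\ref{lem:base}, $\int g_v\le1+\theta\eps+\lambda'\le(1+\theta)(1+\lambda)$. Thus
\[
  \mu_v(\B_r(v))\ge\frac{1-\theta}{1+\theta}\cdot\frac{\lambda}{1+\lambda}
  =\frac{(1-\theta)(1+4\theta)}{1+\theta}\,\eps\ge(1+\theta)\eps .
\]

For the second moment, let $a=\int(g_v-g_0)$. Then $0\le a\le(1+\theta)\lambda$ and $\int g_v\ge1+a$. The function $g_v-g_0$ is supported in $\B_R$, and $\int(\|x\|^2-d)\gamma=0$. Therefore Lemma~\ref{lem:base} gives
\[
  \int(\|x\|^2-d)\,g_v\le\int\|x\|^2(g_v-\gamma)\le(\theta\eps+a)R^2 .
\]
Dividing by $\int g_v$, we obtain
\[
  \E_{\mu_v}\|X\|^2-d\le\Big(\theta\eps+\frac a{1+a}\Big)R^2
  \le\big(\theta+(1+\theta)(1+4\theta)\big)\eps R^2\le(1+7\theta)\eps R^2=\Delta .
\]
The same computation with $a=0$ covers $\mu_0$.
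\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take an $\eps$-accurate algorithm with at most $Q$ queries, and run it on $f_0$. Let $E_v$ be the event that one of its queries, or its output, lies in $\B_r(v)$. For $v$ uniform in $\mathcal V$, a fixed point lies in $\B_r(v)$ with probability at most
\[
  \frac{V_r}{(1-2^{-d})V_\rho}\le2(r/\rho)^d .
\]
Hence some $v\in\mathcal V$ satisfies $\Pr[E_v]\le2(Q+1)(r/\rho)^d$.

Now run the algorithm on $f_v$ with the same random seed. Outside $E_v$ the two runs coincide, so the output misses $\B_r(v)$. By accuracy and Lemma~\ref{lem:perturbed}, the output must land in $\B_r(v)$ with probability at least $\theta\eps$. Therefore $Q+1\ge\frac\theta2\eps(\rho/r)^d$. To finish, note that $\theta/2=\eta/100$ and
\[
  \frac{\rho^2}{r^2}\ge\frac{(1-\theta)^2}{(1+7\theta)(1+\theta)}\cdot\frac{\kappa}{2\log\kappa}
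  \ge(1-10\theta)\frac{\kappa}{2\log\kappa}\ge\frac{(1-\eta)\kappa}{2\log\kappa}.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:ub}

This section proves Theorem~\ref{thm:ub}. The algorithm has two parameters, $\theta\in(0,\frac12]$ and $r\ge\sqrt{\pi d}$, which are chosen in Section~\ref{sec:proof-ub}. Put
\[
  k=\lceil2/\theta^2\rceil,\qquad\Gamma=(2/\theta)^{d/2}\,e^{(1/4+2\theta)r^2}.
\]
For $y\in\R^d$, define the cell $A_y$ and the smoothed mass $I(y)$ by
\[
  A_y=\{x:\|x^--y\|\le r\},\qquad I(y)=\E_{X\sim\mu}\,e^{-\|X-y\|^2/4}.
\]
Whether $x\in A_y$ is decided by one query at $x$. The function $I$ is used only in the analysis. By \eqref{eq:vol},
\begin{equation}\label{eq:intI}
  \int I(y)\dd y=(4\pi)^{d/2}\le V_r .
\end{equation}

\subsection{The construction of local envelopes}

Given $y$, let $\phi(z)=f(z)+\frac12\|z-y\|^2$. This function is $2$-smooth, and $\nabla\phi(z)=z^+-y$. Run gradient descent on it:
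\[
  z_0=y,\qquad z_{i+1}=z_i-\tfrac12(z_i^+-y),\qquad s_i=\|z_i^+-y\| .
\]
With $k$ queries, at $z_0,\dots,z_{k-1}$, we can compute
\[
  b(y)=\max_{0\le i<k}\Big(f^+(z_i)-\tfrac14(s_i+r)^2\Big).
\]
The envelope of $A_y$ and its total mass are
\[
  u_y(x)=\exp\Big(\theta r^2-b(y)-\tfrac\theta2\|x-y\|^2\Big),\qquad
  U(y)=\int u_y=(2\pi/\theta)^{d/2}e^{\theta r^2-b(y)} .
\]

\begin{lemma}\label{lem:envelope}
For every $y$, we have $e^{-f}\le u_y$ on $A_y$, and $U(y)\le\Gamma Z I(y)$.
\end{lemma}

\begin{proof}
If $x\in A_y$, then $\|z_i^+-x^-\|\le s_i+r$ for each $i$, so $f^-(x)\ge b(y)$ by Lemma~\ref{lem:two}(b). The first claim now follows from \eqref{eq:split} and \eqref{eq:shift}.

The second claim is equivalent to
\begin{equation}\label{eq:b}
  e^{-b(y)}\le\pi^{-d/2}e^{(1/4+\theta)r^2}ZI(y).
\end{equation}
We distinguish two cases, according to whether the descent meets a small gradient.

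\emph{Case 1: $s_i\le\theta r$ for some $i<k$.} Write $z=z_i$ and $s=s_i$. Apply the upper bound of Lemma~\ref{lem:two}(a) at $z$, together with the identity
\[
  \tfrac12\|u-z^-\|^2+\tfrac12\|u-z^+\|^2=\|u-z\|^2+\|\nabla f(z)\|^2 .
\]
This gives
\[
  \int e^{-f(u)-\|u-z^+\|^2/2}\dd u\ge\pi^{d/2}e^{-f^-(z)-\|\nabla f(z)\|^2}=\pi^{d/2}e^{-f^+(z)} .
\]
Since $\frac14\|u-y\|^2\le\frac12\|u-z^+\|^2+\frac12s^2$, the integral is at most $e^{s^2/2}ZI(y)$. Hence
\[
  e^{-b(y)}\le e^{-f^+(z)+(s+r)^2/4}\le\pi^{-d/2}e^{s^2/2+(s+r)^2/4}ZI(y).
\]
The last exponent is at most $(\frac14+\frac\theta2+\frac34\theta^2)r^2\le(\frac14+\theta)r^2$, which proves \eqref{eq:b}.

\emph{Case 2: $s_i>\theta r$ for all $i<k$.} Step $i$ decreases $\phi$ by at least $s_i^2/4$. So $\phi(z_k)\le f(y)-k\theta^2r^2/4\le f(y)-r^2/2$. Since $s_0=\|\nabla f(y)\|$, the term $i=0$ in the definition of $b(y)$ gives
\[
  b(y)\ge f(y)+\tfrac12s_0^2-\tfrac14(s_0+r)^2=f(y)+\tfrac14(s_0-r)^2-\tfrac12r^2\ge\phi(z_k).
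\]
By $2$-smoothness of $\phi$,
\[
  ZI(y)\ge\int e^{-\phi}\ge e^{-\phi(z_k)}\int e^{-\langle\nabla\phi(z_k),u\rangle-\|u\|^2}\dd u\ge\pi^{d/2}e^{-\phi(z_k)} .
\]
The last two displays imply \eqref{eq:b}.
\end{proof}

\subsection{The lifted distribution}

Let $\nu$ be the law of $(X,Y)$, where $X\sim\mu$ and, given $X$, the point $Y$ is uniform in $\B_r(X^-)$. Its density is $p(x)\one[x\in A_y]/V_r$. For $R>0$, let $\nu_R$ be $\nu$ conditioned on $\|Y\|\le R+r$. We use the same symbol for its density. By Lemma~\ref{lem:moment}, the conditioning event has probability
\begin{equation}\label{eq:alpha}
  \alpha_R\ge1-\Delta/R^2 .
\end{equation}

The centers of the cells will be drawn according to the weight
\[
  \omega(y)=\begin{cases}1,&\|y\|\le2r,\\ \min\{1,\,10M/\|y\|^2\},&\|y\|>2r .\end{cases}
\]
Precisely, define a number $N_R\ge1$ and a probability density $q_R$ by
\[
  N_R=\frac1{V_r}\int_{\B_{R+r}}\omega(y)\dd y,\qquad
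  q_R(y)=\frac{\omega(y)\,\one[\|y\|\le R+r]}{N_RV_r}.
\]
Neither depends on $f$.

\begin{lemma}\label{lem:omega}
For every $y$, we have $\mu(A_y)\le\omega(y)$ and $I(y)\le\omega(y)$.
\end{lemma}

\begin{proof}
Both quantities are at most $1$, so assume $\|y\|>2r$. If $x\in A_y$, then $\|x^-\|\ge\|y\|/2$. Thus $\mu(A_y)\le4\Delta/\|y\|^2$ by Lemma~\ref{lem:moment}. Also
\[
  I(y)\le\mu(\|X\|>\|y\|/2)+e^{-\|y\|^2/16}\le\frac{4M+6}{\|y\|^2}\le\frac{10M}{\|y\|^2},
\]
because $M\ge d\ge1$.
\end{proof}

\subsection{A resampling step}

Fix $R$ with $R^2\ge2\Delta$, and put $n=\lceil32dN_R\rceil$ and $m=\lceil32d\Gamma\rceil$. The Markov kernel $P_R$ acts on a state $(x,y)\in\R^d\times\B_{R+r}$ as follows.

\begin{enumerate}
\item Set $y_0=y$, and draw $y_1,\dots,y_n$ independently from $q_R$. Compute the envelopes $u_{y_0},\dots,u_{y_n}$.
\item Make up to $m$ independent trials, stopping at the first success. A trial picks $i\in\{0,\dots,n\}$ with probability proportional to $U(y_i)/\omega(y_i)$, draws $x'\sim\mathcal N(y_i,\theta^{-1}\mathrm{Id})$, and queries $x'$. It succeeds with probability $\one[x'\in A_{y_i}]\,e^{-f(x')}/u_{y_i}(x')$.
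\item If a trial succeeded and its index $i$ is nonzero, move to $(x',y_i)$. Otherwise stay at $(x,y)$.
\end{enumerate}

By Lemma~\ref{lem:envelope}, the success probability is at most $1$. One step makes at most $(n+1)k+m$ queries.

\begin{lemma}\label{lem:contract}
Let $\delta=\frac1{4d}$. For every distribution $\sigma$ on $\R^d\times\B_{R+r}$,
\[
  \TV(\sigma P_R,\nu_R)\le\delta\cdot\TV(\sigma,\nu_R).
\]
\end{lemma}

\begin{proof}
We drop the subscript $R$ from $\alpha$, $N$ and $q$. By \eqref{eq:alpha}, $\alpha\ge\frac12$. For $y\in\B_{R+r}$, define
\[
  W(y)=\frac{N\mu(A_y)}{\alpha\,\omega(y)}=\frac{\int\nu_R(x,y)\dd x}{q(y)},\qquad
  \overline W(y)=\frac{N\,U(y)}{\alpha Z\,\omega(y)} .
\]
Lemmas~\ref{lem:envelope} and~\ref{lem:omega} and the bound \eqref{eq:intI} give
\begin{equation}\label{eq:W}
  W\le\overline W,\qquad W\le2N,\qquad\overline W\le2\Gamma N,\qquad\E_qW=1,\qquad\E_q\overline W\le2\Gamma .
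\end{equation}

Condition on $y_0,\dots,y_n$, and put $S=\sum_{i=0}^nW(y_i)$ and $\overline S=\sum_{i=0}^n\overline W(y_i)$. A single trial succeeds with index $i$ and point $x'$ with sub-probability density
\[
  \frac{\overline W(y_i)}{\overline S}\cdot\frac{\one[x'\in A_{y_i}]\,e^{-f(x')}}{U(y_i)}
  =\frac1{\overline S}\cdot\frac{\nu_R(x',y_i)}{q(y_i)} .
\]
Its total success probability is therefore $S/\overline S$. So step~2 ends with the successful pair $(i,x')$ with density $F\cdot\nu_R(x',y_i)/q(y_i)$, where
\[
  F=F(y_0,\dots,y_n)=\frac1{\overline S}\sum_{j=0}^{m-1}\Big(1-\frac S{\overline S}\Big)^j .
\]
The function $F$ is symmetric in its arguments. Now sum over $i\ge1$ and average over the centers. The chain moves from $(x,y)$ to $(x',y')$ with density
\[
  K(y,y')\,\nu_R(x',y'),\qquad\text{where }K(y,y')=n\,\E\,F(y,y',y_2,\dots,y_n),
\]
and it stays in place with the remaining probability. Since $K$ is symmetric, $P_R$ is reversible with respect to $\nu_R$.

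It remains to bound $K$ from below. The inequality $(1-a)^m\le1/(1+ma)$ for $a\in[0,1]$ gives
\[
  F\ge\frac1{S+\overline S/m},
\]
with equality when $S=0$. With $y_0=y$ and $y_1=y'$ fixed, \eqref{eq:W} yields
\[
  \E\big[S+\overline S/m\big]\le n+4N+\frac{2\Gamma}m\,(n+2N)\le(1+\delta)n .
\]
The last step uses $4N\le\delta n/2$, $2N\le n$ and $2\Gamma/m\le\delta/4$. Jensen's inequality now shows that $K\ge1/(1+\delta)\ge1-\delta$. Hence $P_R((x,y),\cdot)\ge(1-\delta)\nu_R$ for every state. Since $\nu_R$ is invariant, the contraction follows.
\end{proof}

\subsection{The algorithm}

Put
\[
  \eps_0=\frac{\eps}{1+1/d},\qquad\eps_j=2^j\eps_0,\qquad R_j=\sqrt{\Delta/\eps_j},
\]
and let $J\ge0$ be the largest integer with $\eps_J\le\frac12$. Then $J+1\le\log_2(2/\eps)$. The algorithm starts at $(0,0)$ and applies $P_{R_J},P_{R_{J-1}},\dots,P_{R_0}$, once each and in this order. It outputs the first component of the final state. The radii increase along the run, so each kernel is applied to a state in its domain.

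\begin{proposition}\label{prop:algorithm}
The output is within total variation distance $\eps$ of $\mu$. On every run, the number of queries is at most
\[
  \frac{Cd}{\theta^2}\sum_{j=0}^J\big(N_{R_j}+\Gamma\big).
\]
\end{proposition}

\begin{proof}
The query bound is the sum of the costs of the steps. For accuracy, let $\sigma_j$ be the law of the state after $P_{R_j}$ has been applied, and let $e_j=\TV(\sigma_j,\nu_{R_j})$. We show by downward induction that $e_j\le4\delta\eps_j$.

Since $\eps_J>\frac14$, Lemma~\ref{lem:contract} gives $e_J\le\delta\le4\delta\eps_J$. For $j<J$, the distribution $\nu_{R_{j+1}}$ is $\nu_{R_j}$ conditioned on an event of probability at least $1-\eps_{j+1}$, by \eqref{eq:alpha}. Hence
\[
  e_j\le\delta(e_{j+1}+\eps_{j+1})\le\delta(4\delta+1)\cdot2\eps_j\le4\delta\eps_j .
\]
Finally, $\TV(\sigma_0,\nu)\le e_0+\eps_0\le(1+1/d)\eps_0=\eps$, and the first marginal of $\nu$ is $\mu$.
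\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:proof-ub}

\paragraph{Dimension at least three}
Choose
\[
  \theta=\eta/50,\qquad r^2=2(1-9\theta)(d-2)\log\kappa,
\]
and abbreviate $T=\eps\big(\frac{\kappa}{2\log\kappa}\big)^{d/2}$. We have $R_0^2=(d+1)\kappa$. For large $\kappa$, it follows that $r^2\ge\pi d$ and $r\log\kappa\le\theta R_0$. The hypothesis $\Delta\ge1$ gives
\begin{equation}\label{eq:crude}
  M\le2d\Delta\le2d\eps R_0^2,\qquad\eps\ge\frac1{d\kappa},\qquad J+1\le\log_2(2d\kappa)\le2d\log\kappa .
\end{equation}

We first bound the number of centers. Since $\int_{\B_s}\|y\|^{-2}\dd y=\frac d{d-2}s^{d-2}V_1$ and $2^d\le\Gamma$,
\[
  N_{R_j}\le\Gamma+\frac{30M(R_j+r)^{d-2}}{r^d}.
\]
Next, $R_j=2^{-j/2}R_0$, so $\sum_j(R_j+r)\le4R_0+(J+1)r\le3dR_0$. Bound the other $d-3$ factors of $R_j+r$ by $R_0+r$, and use \eqref{eq:crude}. This gives
\begin{align*}
  \sum_{j=0}^J\frac{30M(R_j+r)^{d-2}}{r^d}
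  &\le180d^2\eps\Big(\frac{R_0+r}r\Big)^d\\
  &\le180d^2\Big(\frac{d+1}{d-2}\Big)^{d/2}\Big(\frac{(1+\theta)^2}{1-9\theta}\Big)^{d/2}T
  \ \le\ Cd^2(1+\eta/2)^{d/2}\,T .
\end{align*}
In the last step we used $(\frac{d+1}{d-2})^{d/2}\le e^{9/2}$ and $\frac{(1+\theta)^2}{1-9\theta}\le1+13\theta$.

We now bound the number of trials. Since $(\frac14+2\theta)\cdot2(1-9\theta)\le\frac12(1-\theta)$,
\[
  \Gamma\le(2/\theta)^{d/2}\kappa^{(1-\theta)(d-2)/2}.
\]
By \eqref{eq:crude}, $T\ge d^{-1}\kappa^{(d-2)/2}(2\log\kappa)^{-d/2}$. As $d-2\ge d/3$, for large $\kappa$ we get
\[
  \frac\Gamma T\le d\left(\frac{4\log\kappa}{\theta\,\kappa^{\theta/3}}\right)^{d/2}\le\frac d{\log\kappa}.
\]
Hence $(J+1)\Gamma\le2d^2T$.

Proposition~\ref{prop:algorithm} now gives $Q\le C\theta^{-2}d^3(1+\eta/2)^{d/2}T$. This is at most $C_\eta(1+\eta)^{d/2}T$, because $d^3\big(\frac{1+\eta/2}{1+\eta}\big)^{d/2}$ is bounded in $d$.

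\paragraph{Dimensions one and two}
Choose $\theta=\frac12$ and $r^2=\pi d$, so that $\Gamma\le C$. For $d=1$, we have $N_{R_j}\le C\int_\R\omega\le C\sqrt M$. For $d=2$, we have $(R_j+r)^2\le CM/\eps$, and integration in polar coordinates gives $N_{R_j}\le CM\log(2/\eps)$. There are at most $\log_2(2/\eps)$ steps, so Proposition~\ref{prop:algorithm} gives $Q\le CM^{d/2}\log^d(2/\eps)$ in both cases.\qed

\section{The whole range of parameters}\label{sec:all}

This section proves Theorem~\ref{thm:all}.

\subsection{The lower bound by padding}

Apply Theorem~\ref{thm:lb} with $\eta=\frac12$. There is then a universal $\kappa_0\ge2$ such that, in every dimension,
\begin{equation}\label{eq:coarse}
  Q+1\ge\frac\eps{200}(1+\kappa)^{d/4}\qquad\text{if }\kappa\ge\kappa_0 .
\end{equation}
We claim the lower bound with $c=1/(8\kappa_0)$. By \eqref{eq:coarse}, we may assume $\kappa<\kappa_0$. Let $d'=\lfloor d\kappa/\kappa_0\rfloor<d$. If $d'=0$, then $(1+\kappa)^{cd}\le e^{1/8}$ and the claim is trivial.

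Otherwise, take a $1$-smooth potential $f$ on $\R^{d'}$ whose distribution has second moment at most $d'+\Delta$. The potential $f(x')+\frac12\|x''\|^2$ on $\R^{d'}\times\R^{d-d'}$ defines a member of $\mathcal D_{1,M}$. One query to $f$ simulates one query to this potential, and projecting onto $\R^{d'}$ does not increase total variation distance. So $Q$ is at least the complexity of the $d'$-dimensional problem, whose parameter is $\Delta/(d'\eps)=d\kappa/d'\ge\kappa_0$. Using \eqref{eq:coarse} and $d'\ge d\kappa/(2\kappa_0)$, we conclude that
\[
  Q+1\ge\frac\eps{200}\,e^{d'/4}\ge\frac\eps{200}\,e^{cd\kappa}\ge\frac\eps{200}(1+\kappa)^{cd}.
\]

\subsection{The upper bound by importance resampling}

The following lemma is a standard type of estimate. See \cite{CD18,BP23} for closely related sample size bounds.

\begin{lemma}\label{lem:sir}
Let $q$ be a known positive density, let $u=p/q$, and suppose that $\mu(u>t)\le\eps/2$. Then $\lceil2t/\eps\rceil$ non-adaptive value queries suffice to sample from $\mu$ within distance $\eps$.
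\end{lemma}

\begin{proof}
Let $n=\lceil2t/\eps\rceil$. Draw $X_1,\dots,X_n$ independently from $q$, and output $X_i$ with probability proportional to $e^{-f(X_i)}/q(X_i)$. By Jensen's inequality, the output density at $x$ is
\[
  n\,p(x)\,\E\frac1{u(x)+\sum_{i\ge2}u(X_i)}\ge p(x)\,\frac n{u(x)+n}.
\]
The distance to $\mu$ is therefore at most $\E_\mu\frac u{u+n}\le\mu(u>t)+t/n\le\eps$.
\end{proof}

\paragraph{The case $\kappa\le1$}
Take $q=\gamma$, so that $\nabla\log u(x)=x^-$. The Gaussian log-Sobolev inequality \cite{Gro75} states that $\KL(\mu\|\gamma)\le\frac12\E_\mu\|\nabla\log u\|^2$. By Lemma~\ref{lem:moment}, the right side is at most $\Delta/2$. Since $u\log u-u+1\ge0$, for $t>e$ we have
\[
  (\log t-1)\,\mu(u>t)\le\int(u\log u-u+1)\,\gamma=\KL(\mu\|\gamma)\le\Delta/2 .
\]
So Lemma~\ref{lem:sir} applies with $t=e^{1+d\kappa}\le e(1+\kappa)^{2d}$.

\paragraph{The case $\kappa>1$}
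Take $q=\mathcal N(0,(1+\kappa)\mathrm{Id})$. Integrating the upper bound of Lemma~\ref{lem:two}(a) gives $Z\ge(2\pi)^{d/2}e^{-f^-(x)}$ for every $x$. With \eqref{eq:split}, this shows that $p(x)\le(2\pi)^{-d/2}e^{-\|x-x^-\|^2/2}$. By Cauchy--Schwarz, $\frac{\|x\|^2}{1+\kappa}\le\|x-x^-\|^2+\frac{\|x^-\|^2}\kappa$. Hence
\[
  u(x)\le(1+\kappa)^{d/2}e^{\|x^-\|^2/(2\kappa)} .
\]
By Lemma~\ref{lem:moment}, $\|X^-\|^2\le2d\kappa$ with probability at least $1-\eps/2$. So Lemma~\ref{lem:sir} applies with $t=e^d(1+\kappa)^{d/2}\le(1+\kappa)^{2d}$.

\medskip
In both cases $\lceil2t/\eps\rceil\le\frac6\eps(1+\kappa)^{2d}$, which completes the proof of Theorem~\ref{thm:all}.\qed

\section{Conclusion and open problems}

For $d\ge3$, $LM\ge d+1$ and large $\kappa$, sampling from $\mathcal D_{L,M}$ takes $\eps\big(\frac{\kappa}{2\log\kappa}\big)^{d/2}$ queries, up to a factor $C_\eta(1+\eta)^d$ with $\eta$ arbitrarily small. We have not obtained this precision in every regime. When $\kappa$ stays bounded, Theorem~\ref{thm:all} gives the exponent only up to a constant factor.

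\begin{problem}
For fixed $\eps$ and $\kappa$, does $\frac1d\log Q$ converge as $d\to\infty$, and what is the limit?
\end{problem}

Two smaller gaps remain. For $LM<d+1$, the bounds of Theorem~\ref{thm:all} also differ by a factor polynomial in $1/\eps$. For $d\le2$, Theorem~\ref{thm:lb} at accuracy $\frac12$ matches Theorem~\ref{thm:ub} only up to logarithmic factors.

\begin{problem}
Determine the exact dependence on $\eps$ in these two regimes.
\end{problem}

\appendix

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{The volume of a ball}

The ball $\B_s$ contains a cube of side $2s/\sqrt d$, which gives the lower bound in \eqref{eq:vol}. On $\B_s$, the density of $\mathcal N(0,\frac{s^2}d\mathrm{Id})$ is at least $(2\pi es^2/d)^{-d/2}$. This density integrates to at most $1$ over $\B_s$, which gives the upper bound.

\subsection{The second moment of a gradient step}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
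Let $G:\R^d\to\R^d$ be Lipschitz, and let $\chi$ be a smooth compactly supported function that equals $1$ near the origin. The vector field $\chi(x/t)G(x)p(x)$ is Lipschitz and compactly supported, so its divergence integrates to zero. Both $G$ and $\nabla f$ grow at most linearly, $\operatorname{div}G$ is essentially bounded, and $\mu$ has a finite second moment. Letting $t\to\infty$ therefore gives
\[
  \E\langle G(X),\nabla f(X)\rangle=\E\operatorname{div}G(X).
\]
The choice $G(x)=x$ yields $\E\langle X,\nabla f(X)\rangle=d$. The choice $G=\nabla f$ yields $\E\|\nabla f(X)\|^2\le d$, because $\operatorname{div}\nabla f\le d$ almost everywhere. Consequently
\[
  \E\|X^-\|^2=\E\|X\|^2-2d+\E\|\nabla f(X)\|^2\le M-d .\qedhere
\]
\end{proof}

In particular $M\ge d$. If $M=d$, then $\nabla f(x)=x$ for all $x$, so $\mu$ is the standard Gaussian.

\end{document}
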